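\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\mathfrak p}
\newcommand{\co}{\colon\thinspace}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[All relations among the classes of Morin maps]
{All relations among the Stiefel-Whitney classes of Morin maps of negative codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ideal of all universal relations among the Stiefel-Whitney
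classes of fold, cusp and Morin maps in every negative codimension, both for
arbitrary and for orientable manifolds. As applications we prove a conjecture
of Kalm\'ar and Terpai on the cobordism class of the source manifold and obtain
nonexistence results for Morin maps of projective spaces. We find the relations
on the singular set, by stratifying the space of Hessians, and push them
forward to the source manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed $n$-manifold, let $n>k\geq 1$, and let $f\co M\to Q^{n-k}$
be a smooth map. If $f$ is a submersion, then the Stiefel-Whitney classes
$$w_i=w_i(TM-f^*TQ)$$
vanish for $i>k$. Our purpose is to find the complete list of relations which
survive when $f$ is allowed to have mild singularities.

We call $f$ a {\it corank $1$ map} if the rank of $df$ drops by at most one.
Near a singular point such a map has the form $(v,y)\mapsto(g(v,y),y)$ with
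$v\in\R^{k+1}$. The point is an {\it $A_i$-singularity} if, in suitable
coordinates,
$$g(v,0)=\pm v_1^{i+1}\pm v_2^2\pm\dots\pm v_{k+1}^2.$$
A generic map all of whose singularities are of this kind is a {\it Morin map}.
It is a {\it fold map} if only $i=1$ occurs, and a {\it cusp map} if only
$i\leq2$ occurs.

Kalm\'ar and Terpai \cite[Theorem~1.1]{KT} proved that if $k$ is odd, $M$ is
orientable and $f$ is a Morin map into $\R^{n-k}$, then a product of classes
$w_i$ with $i\geq k+3$ depends only on its degree and on the number of its
factors. For fold maps their bound is $k+2$. We show that there is a second
family of relations, which involves the classes of low degree, and that the two
families generate all relations.

\begin{thm}\label{main}
Let $k$ be odd. Every Morin map $f\co M^n\to Q^{n-k}$ between possibly
non-orientable manifolds satisfies
\begin{equation}\label{H}
w_iw_{j+1}=w_{i+1}w_j\qquad\text{for } i,j\geq k+1,
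\end{equation}
\begin{equation}\label{N}
w_sw_j=\sum_{i=0}^{s-1}\binom{k-i}{s+1-i}w_iw_{s+j-i}
\qquad\text{for } s=1,3,\dots,k,\quad j\geq k+3.
\end{equation}
Fold maps and cusp maps satisfy \eqref{N} for $j=k+2$ as well.

These lists are complete. For any $d>k$ and $n>2d$ there is a closed
$n$-manifold with a Morin (respectively fold) map into $\R^{n-k}$ on which every
relation of degree at most $d$ lies in the ideal generated by the listed ones.
The same holds for orientable manifolds if $w_1=0$ is added to the lists.
\end{thm}

For example, the cases $s=k$ and $s=1$ of \eqref{N} read $w_kw_j=0$ and
$w_1w_j=\binom k2w_{j+1}$. So if $k\equiv3\bmod4$, an orientable manifold with a
Morin map into $\R^{n-k}$ has $w_j=0$ for all $j\geq k+4$.

Theorem~\ref{main} is a special case of Theorem~\ref{ideal}, which gives the
ideal of relations for all $k\geq1$, odd or even, and for every bound on the
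order $i$ of the $A_i$-singularities. For unoriented manifolds it also covers
corank $1$ maps with any given bound on the nullity of the Hessian.

As a first application we obtain

\begin{thm}\label{introcob}
Let $n>k\geq2$. If $M^n$ admits a Morin map into a stably parallelizable
$(n-k)$-manifold and $w_1(TM)=\dots=w_k(TM)=0$, then $M$ is null-cobordant.
\end{thm}

For fold maps and $k=2^a-1$ it is conjectured at the end of \cite[\S3.1]{KT}
that this holds apart from at most one cobordism class in the dimensions $2^s$
and $2^s+1$. The conjecture was checked there by computer for $n\leq1200$.
Theorem~\ref{introcob} proves it and shows that no exceptional class occurs.

The second application concerns projective spaces. The obstructions of \cite{KT}
to Morin maps of $\RP^n$ apply to targets of dimension greater than $n/2$.
Proposition~\ref{proj} reaches much smaller targets, and it is sharp in the
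following case.

\begin{thm}\label{introproj}
Let $n\equiv2$ or $4\bmod8$ and let $p<n$ be odd. Then $\RP^n$ admits a Morin
map into $\R^p$ if and only if $p\leq3$.
\end{thm}

Besides \cite{KT}, the earlier results closest to ours are the following.
\begin{itemize}
\item Ideals of classes universally supported on a degeneracy locus were
introduced by Pragacz \cite{Pr}, and for general group actions, under the name
{\it avoiding ideals}, by Feh\'er and Rim\'anyi \cite{FR}. They are known for
the loci defined by the rank of $df$; see \cite[Theorem~4.7]{FM1} for the real
case. The relations \eqref{H} come from the corank $2$ locus, so they are not new.
\item In non-negative codimension, Morin maps are the same as generic corank $1$
maps, and the ideal for fold maps was computed by Terpai \cite{Te}. Feh\'er and
Matszangosz \cite{FM1} study both ideals. In negative codimension the Morin
condition also involves the Hessian, which is the source of \eqref{N}.
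\item For even $k$, a fold map yields an epimorphism $TM\oplus\ep^1\to TQ$
\cite{An1}, and hence $w_j=0$ for $j\geq k+2$.
\item Thom polynomials in negative codimension, see \cite{Ka, FM2}, give
individual elements of our ideals. For instance, \eqref{N} with $s=1$ and
$j=k+3$ is the vanishing of the mod $2$ Thom polynomial of $\Si^{k+1,2}$.
\end{itemize}
We borrow two general ideas: stratifying a classifying space by singularity
types, due to Kazarian (see \cite{Ka}), and testing classes on symmetric germs,
due to Rim\'anyi \cite{Ri}.

In \S2 we state our results about the singular set, and in \S3 those about the
source manifold. They are proved in \S4 and \S5, respectively.

\subsection*{Conventions}
Manifolds are smooth and source manifolds are closed. Cohomology has $\Z_2$
coefficients, Euler classes are taken mod $2$, and cobordism is unoriented.
Vector bundles carry metrics and are identified with their duals. Maps are
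generic, that is, their jets are transverse to the Boardman strata \cite{Bo}.
This is no restriction, since all our conditions on singularities are open.
We put $w_0=1$ and $\binom\alpha\beta=0$ for $\beta>\alpha$. Throughout,
$$k\geq1,\qquad N=k+1,\qquad m=\lfloor N/2\rfloor.$$

\section{Relations on the singular set}

The singular set $\Si$ of a corank $1$ map $f$ is a submanifold of codimension
$N$. It carries the $N$-dimensional bundle $K=\ker df$, the line bundle
$\ell=\coker df$, and the Hessian $\beta$, which is a symmetric bilinear form on
$K$ with values in $\ell$.

\begin{defn}[Types]
A corank $1$ map has {\it type $A_r$}, $r\geq1$, if it has only
$A_i$-singularities with $i\leq r$. It has {\it type $H_c$}, $0\leq c\leq N$, if
the nullity of $\beta$ is at most $c$ everywhere.
\end{defn}

Thus $A_1=H_0$ is the type of fold maps, $H_1$ is that of Morin maps, and $H_N$
is that of all corank $1$ maps. We call $H_1$ and the $A_r$ the {\it Morin types}.

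Let $R=\Z_2[w_1,w_2,\dots]$ and $T=\Z_2[x_1,\dots,x_N,b]$, and let $S\subset T$
consist of the polynomials symmetric in the $x_i$. Define a graded ring
homomorphism
$$\rho\co R\to S,\qquad 1+w_1+w_2+\cdots\mapsto\frac{(1+x_1)\cdots(1+x_N)}{1+b}.$$
For $i\leq N$ we write $w_i$ for $\rho(w_i)$, and we put $e=w_N=\prod(x_i+b)$.
Then $S=\Z_2[w_1,\dots,w_N,b]$ and $\rho(w_{N+j})=eb^j$. We also have
\begin{equation}\label{chi}
\chi(t):=\prod_{i=1}^N(t+x_i)=(t+b)\sum_{i=0}^kw_it^{k-i}+e.
\end{equation}
We identify $S$ with $H^*(BO(N)\times BO(1))$. So an $N$-dimensional bundle $K$
and a line bundle $\ell$ over a space $X$ define a homomorphism $S\to H^*(X)$
with $w_i\mapsto w_i(K-\ell)$ and $b\mapsto w_1(\ell)$. It sends $e$ to the Euler
class of $K\otimes\ell$.

For $0\leq s\leq m$ let $\p_s$ be the kernel of the natural map
$$S\to T_s:=T/(x_{2i-1}+x_{2i}+b:1\leq i\leq s).$$
It is a prime ideal which does not contain $b$. We put $\p_s=S$ for $s>m$, and
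$\p=\p_m$. To describe $\p$, let $u=t^2+bt$, $\phi_{2j}=u^j$ and
$\phi_{2j+1}=tu^j$, and define $z_0=1,z_1,\dots,z_N\in S$ by
$$\chi(t)=\sum_{i=0}^Nz_i\phi_{N-i}.$$

\begin{lem}\label{gens}
We have $S=\Z_2[z_1,\dots,z_N,b]$ and $z_1=w_1+(m+1)b$. The ideal $\p$ is
generated by $z_1,z_3,\dots,z_k$ if $k$ is odd, and by the elements
$z_{2i+1}+z_1z_{2i}$, $1\leq i\leq m$, if $k$ is even. The ring $T_m$ is a free
$S/\p$-module with a basis containing $1$.
\end{lem}

\begin{defn}[The ideals $J(\tau)$]
Put
$$J(H_c)=b^{c+1}\,\p_{\lceil(N-c)/2\rceil}.$$
Given $r$, let $\delta=1$ if $r\leq2$ and $\delta=2$ if $r\geq3$, and put
$$J(A_r)=b^\delta\p+(\theta_r),\qquad
\theta_r=\begin{cases}0&\text{if $k$ is odd,}\\
b^{\lceil r/2\rceil}(w_1+mb)^{\lfloor r/2\rfloor}&\text{if $k$ is even.}\end{cases}$$
\end{defn}

Note that $J(H_0)=J(A_1)$, that $J(H_1)=b^2\p$, and that $b^\delta$ divides
$\theta_r$.

\begin{thm}\label{vanish}
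For every map of type $\tau$, the ideal $J(\tau)$ vanishes in $H^*(\Si)$.
\end{thm}

The converse is best stated for families of germs.

\begin{defn}[Families]
A {\it family} over a space $X$ consists of an $N$-dimensional bundle $K$, a line
bundle $\ell$, and a fiberwise polynomial map $g\co K\to\ell$ without constant
term. It has type $\tau$ if the germ of $g$ at the origin of each fiber is
regular or has a singularity allowed by $\tau$. It is {\it singular} if $g$ has
no linear term, and {\it orientable} if $w_1(K-\ell)=0$.
\end{defn}

\begin{thm}\label{tests}
If $P\in S$ vanishes for all singular families of type $\tau$, then
$P\in J(\tau)$. If $\tau$ is a Morin type and $P$ vanishes for all orientable
singular families of type $\tau$, then $P\in J(\tau)+(w_1)$.
\end{thm}

\section{Relations on the source manifold}

Let $\gamma\co S\to R$ be the $\Z_2[w_1,\dots,w_N]$-linear map given by
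$\gamma(b^j)=w_{N+j}$, $j\geq0$. Let $I(\tau)\subset R$ be the ideal generated by
the relations \eqref{H} and by $\gamma(J(\tau))$. In place of $\gamma(J(\tau))$
it suffices to take the elements $\gamma(b^jP)$, where $j\geq0$ and $P$ runs over
generators of $J(\tau)$. Hence Lemma~\ref{gens} gives explicit generators of
$I(\tau)$ for all Morin types.

\begin{thm}\label{ideal}
Let $k\geq1$ and let $\tau$ be any of the types $A_r$, $H_c$.
\begin{enumerate}[\rm(1)]
\item The ideal $I(\tau)$ vanishes on $TM-f^*TQ$ for every map
$f\co M^n\to Q^{n-k}$ of type $\tau$.
\item For any $d>k$ and $n>2d$ there is a closed connected $n$-manifold $M$ with
a map of type $\tau$ into $\R^{n-k}$, such that an element of $R$ of degree at
most $d$ vanishes on $TM$ if and only if it lies in $I(\tau)$.
\item If $\tau$ is a Morin type, then {\rm(2)} also holds with $M$ orientable and
with $I(\tau)+(w_1)$ in place of $I(\tau)$.
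\end{enumerate}
\end{thm}

For example, if $k=2$, then $z_1=w_1$, $z_2=w_2$ and $z_3=w_3+bw_2$. So the
relations of Morin maps of codimension $-2$ are generated by \eqref{H} and
$$(w_3+w_1w_2)w_j=w_2w_{j+1},\qquad j\geq5.$$
Membership in our ideals can be tested by the substitution $\rho$:

\begin{lem}\label{member}
We have $I(\tau)=\rho^{-1}(eJ(\tau))$ and
$I(\tau)+(w_1)=\rho^{-1}(eJ(\tau)+(w_1))$.
\end{lem}

\begin{rem}
Suppose that $w_i(TQ)=0$ for $i>l$. Then
$w_r(TM)=\sum_{i\leq l}f^*w_i(TQ)\,w_{r-i}$. So by \eqref{H}, for any corank $1$
map, a product of classes $w_r(TM)$ with $r\geq k+1+l$ depends only on its degree
and length. This contains \cite[Theorem~3.1]{KT}. For $l=0$ the bound is optimal
even for fold maps of orientable manifolds, because
$\rho(w_kw_{k+2}+w_{k+1}^2)=e(bw_k+e)$ does not lie in $(b,w_1)$.
\end{rem}

\begin{rem}
The proof in \cite{KT} replaces a Morin map of odd codimension by a cusp map,
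quoting \cite{Sad} (compare \cite[Theorem~0.2]{An2}). We do not use this
reduction, and we caution that in that generality it is incompatible with
Theorem~\ref{ideal}. Indeed, for odd $k\geq3$ the class $w_kw_{k+2}$ lies in
$I(A_2)$ but not in $I(H_1)+(w_1)$. By the previous remark, the conclusion of
\cite[Theorem~3.1]{KT} is not affected.
\end{rem}

\begin{rem}
Theorem~\ref{ideal} determines the relations valid in all dimensions, and for
fixed $n$ those below the middle dimension. For fixed $n$ there are further
relations in high degrees, for instance those coming from Poincar\'e duality. We
do not determine these.
\end{rem}

We turn to projective spaces. For a positive integer $a$ let $[a]$ be the largest
power of $2$ dividing $a$.

\begin{prop}\label{proj}
Let $k$ be odd, with $k\geq3$ if $n$ is odd. Let $q$ be the largest power of $2$
dividing both $n+1$ and $k-1$, and let $h=(k-1)/q$. If $\RP^n$ admits a Morin map
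into $\R^{n-k}$, then
$$n-k\leq q+\begin{cases}[n+1]&\text{if $h$ is odd,}\\
[n+1+q]&\text{if } h\equiv2\bmod4,\\
[n+1-q]&\text{if } h\equiv0\bmod4.\end{cases}$$
\end{prop}

For example, $\RP^{13}$ has no Morin map into $\R^{10}$ or into $\R^6$.

\subsection{Null-cobordance of the source manifold}
We prove Theorem~\ref{introcob} in the following form.

\begin{thm}\label{cob}
Let $n>k\geq2$, let $w_1(TM)=\dots=w_k(TM)=0$, and let $f$ be a corank $1$ map of
$M^n$ into a stably parallelizable $(n-k)$-manifold. If $k+1$ is a power of $2$,
assume also that $f$ is a Morin map. Then $M$ is null-cobordant.
\end{thm}

The extra assumption is needed. Corank $2$ points have codimension $2(k+2)$, so a
generic map $\mathbb HP^2\to\R^5$ is a corank $1$ map with $k=3$. A generic map
$\CP^2\to\R^3$ shows that the theorem fails for $k=1$.

\section{Stratifying the space of Hessians}

\begin{proof}[Proof of Lemma~\ref{gens}]
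The polynomial $\phi_j$ is monic of degree $j$ in $t$, with coefficients in
$\Z_2[b]$. So the $z_i$ arise from the coefficients of $\chi$ by a unitriangular
substitution over $\Z_2[b]$. The coefficient of $t^{N-1}$ gives $w_1+b=mb+z_1$.

In $T_m$ we have $(t+x_{2i-1})(t+x_{2i})=u+y_i$, where $y_i=x_{2i}^2+bx_{2i}$.
Let $\sigma_i$ be the elementary symmetric polynomials of $y_1,\dots,y_m$. If $k$
is odd, then $\chi$ maps to $\prod(u+y_i)$, so $z_{2i}\mapsto\sigma_i$ and
$z_{2i+1}\mapsto0$. If $k$ is even, then $\chi$ maps to $(t+x_N)\prod(u+y_i)$, so
$z_{2i}\mapsto\sigma_i$ and $z_{2i+1}\mapsto x_N\sigma_i$. Thus $S/\p$ is the
polynomial ring on $b,\sigma_1,\dots,\sigma_m$ and, for even $k$, on $x_N$. This
gives the generators of $\p$. Adjoining first the $y_i$ and then the $x_{2i}$
gives two free extensions, each with a basis containing $1$.
\end{proof}

Write $\chi(t)=\chi_0(u)+t\chi_1(u)$. Since $u$ is invariant under $t\mapsto t+b$,
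we have
\begin{align}
\chi(t+b)+\chi(t)&=b\chi_1=\sum_{i=0}^{m-1}bz_{2i+1}u^{m-1-i}&&(k\text{ odd}),\label{odd}\\
(t+b)\chi(t+b)+t\chi(t)&=b\chi_0+b^2\chi_1=\sum_{i=0}^mb(z_{2i+1}+bz_{2i})u^{m-i}&&(k\text{ even}).\label{even}
\end{align}

We will use Quillen's detection lemma \cite[\S3]{Qu}. For the wreath product
$O(\lambda)\wr\Z_2$ it states that a class in $H^*(B(O(\lambda)\wr\Z_2))$ is zero
if it restricts to zero on the subgroups $O(\lambda)\times O(\lambda)$ and
$O(\lambda)\times\Z_2$. In the latter, $O(\lambda)$ is embedded diagonally.

\begin{proof}[Proof of Theorem~\ref{vanish} for $\tau=H_c$]
Over $BO(N)\times BO(1)$ consider the bundle of $\ell$-valued symmetric forms on
$K$. Let $Y_\nu$ be the open subset of forms of nullity at most $\nu$, with
$Y_{-1}=\emptyset$. The triple $(K,\ell,\beta)$ on $\Si$ is induced by a map
$\Si\to Y_c$. Let $s=\lceil(N-c)/2\rceil$ and $P\in\p_s$. We show by induction on
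$\nu\leq c$ that
$$b^{\nu+1}P=0\quad\text{in } H^*(Y_\nu).$$
This is trivial for $\nu=-1$.

Let $j\co Z=Y_\nu-Y_{\nu-1}\to Y_\nu$ be the inclusion. The normal bundle of $Z$
is $\operatorname{Sym}^2K_0\otimes\ell$, where $K_0$ is the kernel of the form.
Denote its Euler class by $\eta$. By the induction hypothesis and the Gysin
sequence, $b^\nu P=j_!(z)$ for some $z\in H^*(Z)$. Restricting to $Z$, we get
\begin{equation}\label{self}
b^\nu P=\eta z\quad\text{in }H^*(Z).
\end{equation}
Since $b^{\nu+1}P=j_!(bz)$, it is enough to prove that $bz=0$.

The components of $Z$ correspond to the unordered pairs $\{\lambda,\mu\}$ of
inertia indices, where $\lambda+\mu=N-\nu$. If $\lambda\neq\mu$, then the larger
index orients $\ell$, so $b=0$ on that component.

Suppose that $\lambda=\mu$. Then $\lambda\geq s$. Scaling the nonzero eigenvalues
to $\pm1$ retracts the component onto the classifying space of the stabilizer of
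$\operatorname{diag}(1_\lambda,-1_\lambda,0_\nu)$ in $O(N)\times O(1)$. This
stabilizer is $(O(\lambda)\wr\Z_2)\times O(\nu)$, where $\Z_2$ exchanges the two
eigenspaces and acts on $\ell$ by $-1$.

On the subgroup $O(\lambda)\times O(\lambda)\times O(\nu)$ we have $b=0$. On the
subgroup $O(\lambda)\times\Z_2\times O(\nu)$ we have
$K=E\oplus(E\otimes\ell)\oplus K_0$ with $\dim E=\lambda\geq s$, so $P$ restricts
to zero by the splitting principle. The cohomology of this second subgroup is a
polynomial ring, in which $\eta$ is nonzero because it is monic in $b$. Hence $z$
restricts to zero on it by \eqref{self}. So $bz$ vanishes on both subgroups, and
Quillen's lemma and the K\"unneth formula give $bz=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vanish} for $\tau=A_r$]
The case $r=1$ is the case $H_0$. For $r\geq3$ the ideal $b^2\p$ vanishes by the
case $H_1$. It remains to treat $r=2$, and the class $\theta_r$ for $r\geq3$ and
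even $k$.

Let $C_i\subset\Si$ be the set of $A_j$-points with $j\geq i$, and let $L$ be the
line bundle $\ker\beta$ over $C=C_2$. By \cite{Bo}, $C$ is the transverse zero set
of $\det\beta$ in $\Si$. For $i\geq3$, the set $C_i$ is the transverse zero set in
$C_{i-1}$ of the $i$-th intrinsic derivative, which is a section of
$\Hom(L^{\otimes i},\ell)$.

Let $r=2$. The following argument is similar to that of
\cite[Proposition~5.1]{KT}. As $C_3$ is empty, $L\cong\ell|_C$. Extend this
isomorphism to a homomorphism $\psi\co K\to\ell$ over $\Si$. Then
$$(\beta,\psi)\co K\to(K\otimes\ell)\oplus\ell$$
is injective on every fiber. Its cokernel is a line bundle with first
Stiefel-Whitney class $(N+1)b=kb$. Therefore
$$(t+b)\chi(t+b)=(t+kb)\chi(t)\quad\text{in }H^*(\Si)[t].$$
If $k$ is odd, we cancel the monic factor $t+b$, and \eqref{odd} shows that $b\p$
vanishes. If $k$ is even, then \eqref{even} gives $b(z_{2i+1}+bz_{2i})=0$ for
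$0\leq i\leq m$. For $i=0$ this says that $\theta_2=b(z_1+b)=0$. The other values
of $i$ then give $b(z_{2i+1}+z_1z_{2i})=0$, as required.

Now let $r\geq3$ and $k=2m$, and put $a=w_1(L)$. Over $C$ the Hessian identifies
the $2m$-dimensional bundle $E=K/L$ with $E\otimes\ell$. Comparing second
Stiefel-Whitney classes, we get $b(w_1(E)+mb)=0$. Since $w_1=w_1(E)+a+b$, this
means that
\begin{equation}\label{ab}
b(a+b)=b(w_1+mb)\quad\text{in }H^*(C).
\end{equation}
The empty submanifold $C_{r+1}\subset C$ is dual to
$$\prod_{i=3}^{r+1}(ia+b)=b^{\lceil r/2\rceil-1}(a+b)^{\lfloor r/2\rfloor}.$$
The exponent of $b$ is positive, so by \eqref{ab} we may replace $a+b$ by
$w_1+mb$. Hence $\theta_r/b\in S$ vanishes on $C$. As $C$ is dual to $Nb=b$ in
$\Si$, pushing forward gives $\theta_r=0$ in $H^*(\Si)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tests}]
We use three singular families with $K=L_1\oplus\dots\oplus L_N$, where the $L_i$
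are line bundles and $x_i=w_1(L_i)$. The component of a vector in $L_i$ is denoted
by $v_i$. By the kernel of a family we mean the kernel of $S\to H^*(X)$.

\smallskip
(F1) Let $X=(\RP^\infty)^N\times\RP^c$, with the $L_i$ and $\ell$ the tautological
bundles of the factors. Choose sections $\alpha_1,\dots,\alpha_N$ of $\ell$ given
by linear forms in general position, so that at most $c$ of them vanish at any
point. Then $g=\sum\alpha_iv_i^2$ has type $H_c$. If $c=1$, we add
$\sum\alpha_i'v_i^4$, where the section $\alpha_i'$ is nonzero at the zero of
$\alpha_i$, and the family then has type $A_3$. We have $H^*(X)=T/(b^{c+1})$, so
the kernel is $(b^{c+1})$.

\smallskip
(F2) For $s\leq m$ let $X$ be the product of copies of $\RP^\infty$ which
classifies line bundles $L_i,\ell$ with $L_{2i-1}=L_{2i}\otimes\ell$ for $i\leq s$.
Then $g=\sum_{i\leq s}v_{2i-1}v_{2i}$ has type $H_{N-2s}$. We have $H^*(X)=T_s$, so
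the kernel is $\p_s$.

\smallskip
(F3) For odd $k$ this is (F2) with $s=m$, which has type $A_1$. For even $k$ let
$X$ be the sphere bundle of $\bigoplus_{i=2}^{r+1}\Hom(L_N^{\otimes i},\ell)$ over
the base of (F2) with $s=m$. At the point $(c_2,\dots,c_{r+1})$ put
$$g=\sum_{i=1}^mv_{2i-1}v_{2i}+\sum_{i=2}^{r+1}c_iv_N^i.$$
This family has type $A_r$. The Euler class of the sphere bundle is
$\prod_{i=2}^{r+1}(ix_N+b)$. It is the image of $\theta_r$, because $w_1+mb=z_1+b$
maps to $x_N+b$. So for either parity of $k$ we have $H^*(X)=T_m/(\theta_r)$, and
by the freeness in Lemma~\ref{gens} the kernel is $\p+(\theta_r)$.

\smallskip
For $\tau=H_c$ and $s=\lceil(N-c)/2\rceil$, the families (F1) and (F2) give
$P\in(b^{c+1})\cap\p_s=J(H_c)$. If $s>m$, only (F1) is needed. For $\tau=A_r$, the
families (F1) with $c=\delta-1$ and (F3) give
$$P\in(b^\delta)\cap(\p+(\theta_r))=b^\delta\p+(\theta_r),$$
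where we used that $b^\delta$ divides $\theta_r$. This proves the first statement.

For the second statement we may assume that $\tau=A_r$. Indeed, a family of type
$A_r$ has type $H_1$, and for $r\geq3$ the ideals $J(A_r)$ and $J(H_1)$ agree in
degrees below $r$.

Pull (F1) and (F3) back to the double covers of their bases classified by $w_1$.
The resulting families are orientable. The classes which vanish on such a cover
are the multiples of $w_1$. In both cases $H^*(X)$ is free over the image of $S$,
with a basis containing $1$. So the new kernels are $(b^\delta,w_1)$ and
$\p+(\theta_r,w_1)$. After subtracting multiples of $\theta_r$ and $w_1$ from $P$,
we may therefore assume that
$$P=b^\delta P'\in\p+(w_1).$$
It remains to show that $P'\in\p+(w_1)$. If $k\not\equiv3\bmod4$, then by
Lemma~\ref{gens} this ideal is prime and does not contain $b$, and we are done.

Let $k\equiv3\bmod4$. Then $\theta_r=0$, so $P$ still vanishes for all orientable
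singular families of type $A_r$. Also $m$ is even, so $z_1=w_1+b$ and
$\p+(w_1)=\p+(b)$. We need one more family. Over $\CP^\infty\times(\RP^\infty)^m$
let
$$K=L_1\oplus\dots\oplus L_{2m-2}\oplus E,\qquad L_{2i-1}=L_{2i}\otimes\ell,$$
where $E$ is the tautological complex line bundle. Put $y=w_2(E)$. We have
$w_1(K-\ell)=mb=0$. The bundle of real quadratic forms on $E$ is $E'\oplus\ep^1$,
where the bundle $E'\cong E\otimes_{\mathbb C}E$ of traceless forms has $w(E')=1$.
Let $X$ be the sphere bundle of $E'\otimes\ell$ if $\delta=1$, and of
$(E'\oplus\ep^1)\otimes\ell$ if $\delta=2$. At $\omega\in X$ put
$$g=\sum_{i<m}v_{2i-1}v_{2i}+\omega(v)+\operatorname{tr}(\omega)|v|^4,\qquad v\in E.$$
A nonzero degenerate form on a plane has nonzero trace. So this family has type
$A_1$ if $\delta=1$, and type $A_3$ if $\delta=2$.

The Euler class of the sphere bundle is $b^{\delta+1}$, whence
$$H^*(X)=\Z_2[x_2,x_4,\dots,x_{2m-2},y,b]/(b^{\delta+1}).$$
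Since $b^\delta P'$ vanishes in this ring, $P'$ is killed by the substitution
$b\mapsto0$, $\chi\mapsto(t^2+y)\prod_{i<m}(t^2+x_{2i}^2)$. This substitution
sends the $z_{2i+1}$ to zero and $z_2,\dots,z_{2m}$ to algebraically independent
elements. So its kernel is $\p+(b)$, which completes the proof.
\end{proof}

\section{Computing the ideal of relations}

\begin{proof}[Proof of Lemma~\ref{member}]
The homomorphism $\rho$ kills the relations \eqref{H}, and $\rho\gamma(P)=eP$.
Hence $\rho(I(\tau))\subset eJ(\tau)$.

Modulo \eqref{H}, every monomial equals one with at most one factor of degree
greater than $N$. So any $P\in R$ is congruent to $P_0+\gamma(P_1)$ with
$P_0\in\Z_2[w_1,\dots,w_k]$ and $P_1\in S$, and then $\rho(P)=P_0+eP_1$. If this
lies in $eJ(\tau)$, then setting $e=0$ gives $P_0=0$. Therefore $P_1\in J(\tau)$
and $P\in I(\tau)$. Since $k\geq1$, the variables $w_1$ and $e$ are distinct, and
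the same argument works modulo $w_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ideal}~{\rm(1)}]
Let $\iota\co\Si\to M$ be the inclusion. We first recall the standard formula
\begin{equation}\label{push}
\iota_!(b^j)=w_{N+j}(TM-f^*TQ).
\end{equation}
Let $\pi\co\mathbb P(f^*T^*Q)\to M$ be the projective bundle, let $\zeta$ be its
tautological line bundle, and put $x=w_1(\zeta)$. The transpose of $df$ defines a
section of $\Hom(\zeta,\pi^*T^*M)$, which is transverse to zero as $f$ is generic.
The map $\pi$ identifies its zero set with $\Si$, and there $\zeta\cong\ell$.
Writing $\bar w=w^{-1}$, we have $\pi_!(x^{n-k-1+i})=\bar w_i(f^*TQ)$. Hence
$$\iota_!(b^j)=\pi_!\Big(x^j\sum_i\pi^*w_i(TM)\,x^{n-i}\Big)
=\sum_iw_i(TM)\,\bar w_{N+j-i}(f^*TQ),$$
which is \eqref{push}.

The restriction of $TM-f^*TQ$ to $\Si$ is $K-\ell$. By \eqref{push} and the
projection formula, $\gamma(P)$ evaluates to $\iota_!(P)$ for every $P\in S$. So
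$\gamma(J(\tau))$ vanishes by Theorem~\ref{vanish}. Moreover, for $i,j\geq N$,
$$w_iw_j=\iota_!(b^{i-N}\iota^*w_j)=\iota_!(eb^{i+j-2N}).$$
This depends only on $i+j$, which gives \eqref{H}.
\end{proof}

\subsection{Constructing the source manifolds}

\begin{lem}\label{universal}
There is a family of type $\tau$ over a connected space $X$ whose kernel is
contained in $eJ(\tau)$. If $\tau$ is a Morin type, there is also an orientable
one whose kernel is contained in $eJ(\tau)+(w_1)$.
\end{lem}

\begin{proof}
Whether a germ is allowed by $\tau$ depends only on its $D$-jet, where $D=r+1$ for
$A_r$ and $D=2$ for $H_c$. Over $B=BO(N)\times BO(1)$ consider the vector bundle of
polynomial maps $K\to\ell$ of degree at most $D$ without constant term. Let $X$ be
the open subset of those of type $\tau$, with its tautological family. Let
$\iota\co X_0\to X$ be the inclusion of the subset where the linear term vanishes.
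It is the transverse zero set of a section of $K\otimes\ell$, so $\iota_!(1)=e$.

The dense subset $X-X_0$ is homotopy equivalent to the sphere bundle of
$K\otimes\ell$ over $B$. So it is connected, and its cohomology is $S/(e)$ because
$e$ is not a zero divisor. In particular $H^*(X)\to H^*(X-X_0)$ is onto. By the
Gysin sequence, $\iota_!$ is injective.

Suppose that $P\in S$ vanishes on $X$. Restriction to $X-X_0$ shows that $P=eP_1$
for some $P_1\in S$. Then $\iota_!(P_1)=0$, so $P_1$ vanishes on $X_0$. Every
singular family of type $\tau$, truncated at degree $D$, is induced from $X_0$.
Hence $P_1\in J(\tau)$ by Theorem~\ref{tests}.

In the orientable case, replace $B$ by its double cover classified by $w_1$. This
cover is connected and has cohomology $S/(w_1)$, in which $e$ is again not a zero
divisor. So the same argument applies.
\end{proof}

We use Ando's h-principle \cite[Theorem~0.1]{An2}. Let $M^n$ and $Q^p$ be
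connected manifolds without boundary, $n\geq p\geq2$. For a Boardman symbol $I$
let $\Omega^I\subset J^\infty(M,Q)$ be the union of the strata with symbols
lexicographically at most $I$, and assume that it contains the fold jets. Then
every continuous section of $\Omega^I$ over $M$ is homotopic to the jet of a
generic map with all its jets in $\Omega^I$. Our type $H_c$ corresponds to
$I=(k+1,c)$. The type $A_r$ corresponds to $I=(k+1,1,\dots,1,0)$ with $r-1$ entries
equal to $1$.

\begin{proof}[Proof of Theorem~\ref{ideal}~{\rm(2)} and {\rm(3)}]
Take the corresponding family of Lemma~\ref{universal}. The ring $S$ has finitely
many elements of degree at most $d$. So there is a map from a connected finite
complex $X'$ of dimension at most $d$ to $X$, such that the induced family has the
same kernel in degrees up to $d$.

Put $p=n-k$. Since $p>d$, over $X'$ we have $\ell\oplus\ell^\perp\cong\ep^p$ for
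some bundle $\ell^\perp$. The bundle $K\oplus\ell^\perp$ has dimension $n$. As
$n\geq2d+1$, every $n$-dimensional bundle over $X'$ is the tangent bundle of a
compact $n$-manifold homotopy equivalent to $X'$ \cite[\S5]{Wa}. Let $W\simeq X'$
be such a manifold with $TW\cong K\oplus\ell^\perp$, and put
$$M=\partial W\times S^1.$$
For $i\leq d$ we have $H^i(W,\partial W)\cong H_{n-i}(W)=0$. Hence $M$ is
connected, and the composite $M\to\partial W\to W\simeq X'$ is injective on
cohomology in degrees up to $d$.

Pull the family back to $M$. Since $TW|_{\partial W}\cong T\partial W\oplus\ep^1$,
we have $TM\cong K\oplus\ell^\perp$. The fiberwise polynomial map
$$TM\cong K\oplus\ell^\perp\to\ell\oplus\ell^\perp\cong\ep^p,\qquad(v,y)\mapsto(g(v),y),$$
defines, through exponential coordinates, a section of the set
$\Omega^I\subset J^\infty(M,\R^p)$ corresponding to $\tau$. By the h-principle,
$M$ admits a map of type $\tau$ into $\R^p$.

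The bundle $TM$ is stably equivalent to $K-\ell$. So $M$ is orientable if the
family is, and $P\in R$ evaluates on $TM$ to the image of $\rho(P)$. If $P$ has
degree at most $d$ and vanishes on $TM$, then $\rho(P)$ lies in $eJ(\tau)$,
respectively in $eJ(\tau)+(w_1)$. Lemma~\ref{member} and part (1) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For odd $s\leq k$ let $G_s$ be the coefficient of $t^{k-s}$ in
$\chi(t+b)+\chi(t)$. By \eqref{odd}, $G_s$ is the sum of $bz_s$ and of multiples
of the $bz_{s'}$ with odd $s'<s$. So $G_1,G_3,\dots,G_k$ generate $b\p$. By
\eqref{chi},
$$\chi(t+b)+\chi(t)=\sum_{i=0}^kw_i\big(t(t+b)^{k-i}+(t+b)t^{k-i}\big).$$
The summands with $i>s$ contribute nothing to $G_s$. The summand with $i=s$
contributes $(k-s+1)bw_s=bw_s$. Hence
$$G_s=bw_s+\sum_{i=0}^{s-1}\binom{k-i}{s+1-i}w_ib^{s+1-i},$$
and \eqref{N} is the equation $\gamma(b^{j-k-2}G_s)=0$. Since $J(A_1)=J(A_2)=b\p$
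and $J(H_1)=b^2\p$, the theorem follows from Theorem~\ref{ideal}.
\end{proof}

\subsection{Proofs of the applications}

\begin{proof}[Proof of Theorem~\ref{cob}]
Here $w_i=w_i(TM)$, and we show that all Stiefel-Whitney numbers of $M$ vanish.
Recall that $\bar w_n=0$, since $M$ embeds into $\R^{2n}$.

If $k+1$ is not a power of $2$, then $w_{k+1}=0$ by \cite[Problem~8-B]{MS}. By
\eqref{H} we have $w_iw_j=w_{k+1}w_{i+j-k-1}=0$ for $i,j\geq k+1$. So all
decomposable monomials vanish, and then $w_n=\bar w_n=0$ as well.

If $k+1$ is a power of $2$, then $k\equiv3\bmod4$. Relation \eqref{N} with $s=1$
gives $w_j=0$ for $j\geq k+4$. The Wu formula gives
$0=\operatorname{Sq}^2w_k=\binom{k-1}2w_{k+2}=w_{k+2}$. So $w=1+w_{k+1}+w_{k+3}$,
and \eqref{H} yields
$$w_{k+1}w_{k+3}=w_{k+2}^2=0,\qquad w_{k+3}^2=w_{k+2}w_{k+4}=0.$$
The only monomials which can be nonzero are thus $w_{k+3}$ and the powers of
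$w_{k+1}$, and $\bar w=w_{k+3}+\sum_iw_{k+1}^i$. These monomials have distinct
degrees, because $k+1$ does not divide $k+3$. If one of them has degree $n$, it
therefore equals $\bar w_n=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proj}]
Put $p=n-k$. We have $w_i=\binom{n+1}ix^i$, where $x$ generates $H^1(\RP^n)$. We
compute binomial coefficients mod $2$ by Lucas' theorem. In particular, $w_i=0$
unless $q$ divides $i$.

If $h$ is odd, then $q\geq2$ and $\binom kq$ is odd. So \eqref{N} with $s=q-1$
gives $w_j=0$ for $j\geq k+q+2$. Putting $i=n+1-j$, we see that $\binom{n+1}i$ is
even for $0<i<p-q$. It is odd for $i=[n+1]$, so $p-q\leq[n+1]$.

If $h$ is even, then $n+1=qa$ with $a>1$ odd, and $w_q=x^q$. Also $2q-1\leq k$, and
\eqref{N} with $s=2q-1$ gives
$$w_qw_j=\binom h2w_{j+q}\qquad\text{for }j\geq k+q+2.$$
For $q=1$ this holds because $\binom k2\equiv\binom h2$. For $q\geq2$ only the
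terms $i=0$ and $i=q$ of \eqref{N} survive, and their coefficients are
$\binom k{2q}\equiv\binom h2$ and $\binom{k-q}q\equiv1$. Consequently
$$\binom{n+1}i\equiv\binom h2\binom{n+1}{i-q}\bmod2\qquad\text{for }q<i<p-q.$$
If $h\equiv0\bmod4$, this congruence fails at $i=q[a-1]$, since $\binom a{[a-1]}$
is odd. If $h\equiv2\bmod4$, it fails at $i=q[a+1]$, since $\binom a{[a+1]}$ is
even and $\binom a{[a+1]-1}$ is odd. In both cases $i>q$, so $p-q\leq i$, as
claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introproj}]
The non-Morin jets have codimension $k+4$ \cite{Bo}, so a generic map into $\R^p$
with $p\leq3$ is a Morin map. Conversely, apply Proposition~\ref{proj}, where now
$q=1$ and $h=k-1$. If $p\equiv1\bmod4$, the bound is $p\leq3$ in both congruence
classes of $n$. If $p\equiv3\bmod4$, the bound is $p\leq5$, so again $p\leq3$.
\end{proof}

\begin{thebibliography}{FM2}

\bibitem[An1]{An1} Y.~Ando, {\it Existence theorems of fold-maps}, Japan. J. Math.
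{\bf 30} (2004), 29--73.

\bibitem[An2]{An2} Y.~Ando, {\it A homotopy principle for maps with prescribed
Thom-Boardman singularities}, Trans. Amer. Math. Soc. {\bf 359} (2007), 489--515.
Numbering as in arXiv:math/0309204.

\bibitem[Bo]{Bo} J.~M.~Boardman, {\it Singularities of differentiable maps}, Publ.
Math. IH\'ES {\bf 33} (1967), 21--57.

\bibitem[FM1]{FM1} L.~M.~Feh\'er and \'A.~K.~Matszangosz, {\it Obstructions for
Morin and fold maps: Stiefel-Whitney classes and Euler characteristics of
singularity loci}, arXiv:2502.07379.

\bibitem[FM2]{FM2} L.~M.~Feh\'er and \'A.~K.~Matszangosz, {\it Thom series in
negative relative codimension}, arXiv:2609.00268.

\bibitem[FR]{FR} L.~M.~Feh\'er and R.~Rim\'anyi, {\it Calculation of Thom
polynomials and other cohomological obstructions for group actions}, Contemp.
Math. {\bf 354} (2004), 69--93.

\bibitem[KT]{KT} B.~Kalm\'ar and T.~Terpai, {\it Relations among characteristic
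classes and existence of singular maps}, arXiv:1005.1297. Published as
{\it Characteristic classes and existence of singular maps}, Trans. Amer. Math.
Soc. {\bf 364} (2012), 3751--3779. Numbering as in the preprint.

\bibitem[Ka]{Ka} M.~Kazarian, {\it Thom polynomials for Lagrange, Legendre, and
critical point function singularities}, Proc. London Math. Soc. {\bf 86} (2003),
707--734.

\bibitem[MS]{MS} J.~Milnor and J.~Stasheff, {\it Characteristic classes}, Ann. of
Math. Studies 76, Princeton University Press, 1974.

\bibitem[Pr]{Pr} P.~Pragacz, {\it Enumerative geometry of degeneracy loci}, Ann.
Sci. \'Ecole Norm. Sup. {\bf 21} (1988), 413--454.

\bibitem[Qu]{Qu} D.~Quillen, {\it The Adams conjecture}, Topology {\bf 10} (1971),
67--80.

\bibitem[Ri]{Ri} R.~Rim\'anyi, {\it Thom polynomials, symmetries and incidences of
singularities}, Invent. Math. {\bf 143} (2001), 499--521.

\bibitem[Sad]{Sad} R.~Sadykov, {\it The Chess conjecture}, Algebr. Geom. Topol.
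{\bf 3} (2003), 777--789.

\bibitem[Te]{Te} T.~Terpai, {\it Calculation of the avoiding ideal for
$\Sigma^{1,1}$}, Banach Center Publ. {\bf 85} (2009), 307--313.

\bibitem[Wa]{Wa} C.~T.~C.~Wall, {\it Classification problems in differential
topology IV. Thickenings}, Topology {\bf 5} (1966), 73--94.

\end{thebibliography}

\end{document}
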